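\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cn}{{\rm cn}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{Exact Josephson oscillations coexisting with self-trapping
in a double square well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Gross-Pitaevskii equation of two weakly linked waveguide arrays, we
prove that Josephson oscillations exist as {\it exact} solutions, whose
intensity is periodic for all propagation distances. If the barrier is high
enough, they coexist with an open set of permanently self-trapped beams at
every power from just above the symmetry-breaking threshold up to any
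prescribed bound. The nonlinearity need not be weak. The period is given in
closed form, and the amplitudes left out by resonances with higher modes have
a relative measure smaller than any power of the tunneling rate. Earlier
descriptions of these oscillations were approximate or limited to finite
distances.
\end{abstract}

\maketitle

\paragraph{Introduction.}

Coherent tunneling through a weak link \cite{joseph} has an optical version in
the nonlinear coupler \cite{jensen} and an atomic one in the double-well
condensate \cite{smerzi,ober}. In both systems the power may swing between the
two sides, or it may stay self-trapped on one of them. Khomeriki, Leon and
Ruffo \cite{klr} found that both behaviors occur at the same power in two
linked waveguide arrays, whose continuum limit is the Gross-Pitaevskii equation
in a double square well. They constructed the stationary states. For the
oscillations they relied on simulations and on a two-mode ansatz, within a
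bounded window of powers.

The stationary side of this picture has since received a rigorous theory
\cite{afgst,kirr}. The theorems on the oscillations, in contrast, hold for
finite times. The two-mode dynamics was first justified over a beating period
\cite{gms}. For weak nonlinearity in smooth confining wells, Bambusi and
Sacchetti extended the persistence of beating to exponentially long times
\cite{bs}. Near the symmetry-breaking bifurcation on the line, periodic orbits
of reduced models are shadowed over long but finite intervals
\cite{mw,pp,gmw}, as has recently been shown for a cubic-quintic nonlinearity
too \cite{curran}. Exact beating solutions are known in a different setting,
between resonant Fourier modes of the quintic equation on a circle at small
amplitude \cite{hp}. The obstacle in a confining double well is that harmonics
of the slow Josephson frequency come arbitrarily close to the frequencies of
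the higher modes.

In this Letter we overcome these resonances for the model of \cite{klr}, with
the nonlinearity retained inside the barrier. We obtain Josephson oscillations
that last forever, and we show that their coexistence with self-trapping
extends to powers exponentially larger than the two-mode window. The proof
combines modulation theory \cite{weinstein} with a Newton scheme of the type
introduced by Craig, Wayne and Bourgain \cite{cw}. Resonant frequencies are
removed by monotonicity of eigenvalues, an idea used by Berti and Bolle
\cite{bb}. The main new step is to establish this monotonicity around an orbit
that is neither small nor close to a stationary state. We derive it from the
positivity of the energy of the higher modes and from the gauge symmetry of
each well.

\paragraph{The model.}

The field obeys
\begin{equation}\label{gp}
i\psi_z=H\psi-|\psi|^2\psi,\qquad H=-\partial_x^2+V(x),\qquad \psi(z,\pm L)=0,
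\end{equation}
where $V=V_0$ for $|x|<l$ and $V=0$ for $l<|x|<L$. We write
$\langle f,g\rangle={\rm Re}\int\bar fg\,dx$, with norm $\|\cdot\|$. The flow is
global in $H^1_0(-L,L)$ and conserves the power $P=\|\psi\|^2$ and the energy
$E=\langle\psi,H\psi\rangle-\frac12\int|\psi|^4dx$. The two regimes are
distinguished by the imbalance
\begin{equation*}
\Delta(z)=\frac1P\int{\rm sgn}(x)\,|\psi(z,x)|^2dx .
\end{equation*}
Each well has width $a=L-l$, and the weakness of the link is measured by
\begin{equation*}
\eps=2e^{-2kl}/k,\qquad k=\sqrt{V_0}.
\end{equation*}

Consider first the right well alone, with hard walls at $l$ and $L$. Let
$\Phi_p$ be the positive solution of $-\Phi''-p\Phi^3=\nu(p)\Phi$ with
$\|\Phi\|=1$, and let $b(p)=\Phi_p'(l)$. Quadrature \cite{book} gives
$\sqrt p\,\Phi_p=\sqrt{2q}\,\gamma\,\cn(\gamma(x-l-a/2)|q)$, where $0\le q<1$
is the squared modulus, $\gamma=2\K(q)/a$, and
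\begin{equation}\label{box}
p=4\gamma\,[{\mathbb E}(q)-(1-q)\K(q)],\quad \nu=\gamma^2(1-2q),\quad
b^2=2q(1-q)\gamma^4/p .
\end{equation}
Here $\K$ and ${\mathbb E}$ are the complete elliptic integrals. The coupling
and nonlinearity constants are defined by
\begin{equation}\label{rD}
r=\eps\,b(P/2)^2,\qquad D=-P\,\nu'(P/2).
\end{equation}
Expressing $D$ through the derivative of the chemical potential is familiar
from condensate theory \cite{zsl}. Since $b(0)^2=2\pi^2/a^3$ and
$\nu'(0)=-3/(2a)$, the two-mode symmetry-breaking condition $D=2r$ is met, to
leading order, at the power
\begin{equation*}
P_c=8\pi^2\eps/(3a^2).
\end{equation*}

\paragraph{Coexistence of the two regimes.}

Let $A_*=1$ if $D\le4r$, and $A_*=[1-(1-4r/D)^2]^{1/2}$ otherwise. To an
amplitude $0<A<A_*$ we attach the quantities
\begin{equation}\label{period}
\Gamma^2=4r^2+2rD\sqrt{1-A^2},\qquad m=\frac{D^2A^2}{4\Gamma^2},\qquad
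T=\frac{4\K(m)}{\Gamma}.
\end{equation}
Let $E_{\rm ev}$ be the least energy of an even field of power $P$.

\medskip\noindent{\bf Theorem.} {\it Fix $0<l<L$, $P_{\max}>0$, $0<\eta<1/2$
and $S>0$. For every sufficiently large $V_0$ and every power
$(1+\eta)P_c\le P\le P_{\max}$ the following holds.

(i) For all $A\in[\eta A_*,(1-\eta)A_*]$ outside a set of measure at most
$\eps^SA_*$, Eq.~\eqref{gp} has a solution $\psi\in C^1({\mathbb R};H^1_0)$ of
power $P$ such that, for some real constant $\phi_0$ and all real $z$,
\begin{equation}\label{main}
\psi(z+T/2,-x)=e^{i\phi_0}\psi(z,x),\qquad
|\Delta(z)-A\,\cn(\Gamma z|m)|\le\eta A .
\end{equation}

(ii) The inputs of power $P$ with $E<E_{\rm ev}$ form a nonempty open subset
of the sphere $\|\psi\|^2=P$ in $H_0^1$. For each of them $\Delta(z)$ keeps its
sign, and $\inf_z|\Delta(z)|>0$.}
\medskip

The first relation in \eqref{main} says that the intensity profile is exactly
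mirrored after each half period. For $D\le4r$ the transfer can be made as
nearly complete as we wish, and for $D<4r$ the limit $A\to1$ of \eqref{period}
is the period used in \cite{klr}. For fixed $P$ and $V_0\to\infty$ the ratio
$D/r$ is exponentially large. The oscillations then persist as those of a
pendulum, with a small imbalance, $A_*\simeq\sqrt{8r/D}$, and a phase swing of
order one. Part (i) is the new result. Part (ii) is an energy argument in the
spirit of \cite{afgst,kirr}, which we include to cover the whole range of
powers.

\paragraph{Theory.}

Below, $c$ and $C$ are positive constants, and $O$ and $o$ refer to
$k\to\infty$. All are uniform in $P$ and $A$. We denote by $X$ the space $H^1_0$
with norm $\|h\|_X^2=\langle h,Hh\rangle$. Uniformly in $k$, we have
$\|h\|_\infty\le C\|h\|_X$ and $\|fg\|_X\le C\|f\|_X\|g\|_X$.

\medskip\noindent{\it 1. Stationary states of one well.}
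The function $B={\mathbb E}-(1-q)\K$ satisfies $0\le B\le q\K$, $dB/dq=\K/2$ and
$d\K/dq=B/[2q(1-q)]$. Hence \eqref{box} gives $dp/dq>0$ and
$d\nu/dq\le-\gamma^2$. Thus $\nu'(p)<0$, and $\Phi_p$ is unique. It is therefore
the positive minimizer of $\int(\Phi'^2-p\Phi^4/2)\,dx$ at unit norm.

The operator $L_-=-\partial_x^2-\nu-p\Phi_p^2$ is nonnegative, with kernel
spanned by $\Phi_p$. By minimality, $L_+=L_--2p\Phi_p^2$ is nonnegative on
$\Phi_p^\perp$. It is in fact positive there. This is clear for $p=0$, so let
$p>0$. The function $\Phi_p'$ solves $L_+\Phi_p'=0$ and has a single zero in
$[l,L]$, at the center. By Sturm's theorem a Dirichlet null function of $L_+$
would have no interior zero and would be the ground state. This contradicts
$\langle\Phi_p,L_+\Phi_p\rangle<0$, so $L_+$ is invertible. Now
$L_+\partial_p(\sqrt p\Phi_p)=\nu'\sqrt p\Phi_p$. Every $h$ with
$L_+h\in{\mathbb R}\Phi_p$ is thus a multiple of $\partial_p(\sqrt p\Phi_p)$,
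which is not orthogonal to $\Phi_p$. Positivity follows.

Next let $H_+=-\partial_x^2+V_0{\bf 1}_{x<l}$ on $(-L,L)$. For bounded $f$, the
functions $H_+^{-1}f$ are bounded in $H^1_0$ and tend to zero on $x<l$. By
compactness, $H_+^{-1}$ converges in operator norm on $C[-L,L]$ to the Green
operator of the hard-wall well, extended by zero. Apply the implicit function
theorem to
\begin{equation*}
\tilde\Phi=H_+^{-1}(\tilde\nu\tilde\Phi+p\tilde\Phi^3),\qquad
\int\tilde\Phi^2dx=1 .
\end{equation*}
The limiting linearization is invertible by the previous paragraph. We obtain
solutions $(\tilde\Phi_p,\tilde\nu(p))$, analytic in a fixed complex neighborhood
of $[0,P_{\max}]$, which converge uniformly to $(\Phi_p,\nu(p))$. On $[l,L]$ the
differential equation upgrades this to $C^2$ convergence. On $x<l$ it reads
$\tilde\Phi''=(k^2+O(1))\tilde\Phi$. Its Volterra form shows that $\tilde\Phi$ and
$\tilde\Phi'/k$ are a common multiple of $\sinh k(x+L)$ and $\cosh k(x+L)$, up to
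errors $O(e^{k(x+L)}/k)$. Matching the slope at $x=l$ gives
\begin{align*}
x\le l:\quad&\tilde\Phi_p=\frac{b(p)}k\,e^{-k(l-x)}
\bigl[1-e^{-2k(x+L)}+o(1)\bigr],\\
x\ge l:\quad&\tilde\Phi_p=[b(p)+o(1)]\,(k^{-1}+x-l)+O((x-l)^2).
\end{align*}
Consequently
\begin{equation}\label{overlap}
\tilde\Phi_p(x)\tilde\Phi_{p'}(-x)=O(\eps/k),\qquad
V_0\int_l^L\tilde\Phi_p(x)\tilde\Phi_{p'}(-x)\,dx=\eps\,[b(p)b(p')+o(1)].
\end{equation}
By Cauchy's estimates, all these relations may be differentiated in $p$ and $p'$.

\medskip\noindent{\it 2. Coupled-mode equations.}
Put $\delta=\sqrt{r/D}$ and $\Omega_0=\sqrt{rD}$. Since $r\asymp\eps$,
$D\asymp P$ and $P\ge P_c$,
\begin{equation*}
c\sqrt\eps\le\delta\le C,\qquad c\eps\le\Omega_0\le C\sqrt\eps,\qquad
P\delta\asymp\Omega_0 .
\end{equation*}
We seek $\psi=\sqrt P\,e^{-i\mu z}u(\Omega z,x)$, with $u$ of period $2\pi$ in
$\theta=\Omega z$, and we write $\Omega=\omega\Omega_0$ and
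$\mu=\tilde\nu(P/2)+\Omega_0\lambda$. With $\cN(u)=P|u|^2u$, the pair $U=(u,\mu)$
has to solve
\begin{equation}\label{F}
F(U)\equiv\Bigl((H-\mu-i\Omega\partial_\theta)u-\cN(u),\
\tfrac12(1-\lla u,u\rra)\Bigr)=0 .
\end{equation}
Double brackets include an average over $\theta$. We work throughout in the class
\begin{equation}\label{sym}
u(-\theta,x)=\overline{u(\theta,x)},\qquad u(\theta+\pi,-x)=-u(\theta,x),
\end{equation}
which $F$ preserves. The leading part of $u$ will be $v=v_++v_-$, where
\begin{equation*}
v_\pm=\pm e^{i\varphi_\pm}\sqrt{\rho_\pm}\,\tilde\Phi_{P\rho_\pm}(\pm x),\qquad
\rho_\pm=\tfrac12+\delta n_\pm .
\end{equation*}
We set $t_\pm=\partial v_\pm/\partial\rho_\pm$ and $Y=(n_\pm,\varphi_\pm)$.
Condition \eqref{sym} asks that $n_\pm$ be even in $\theta$, that $\varphi_\pm$ be
odd, and that the shift by $\pi$ exchange the two indices.

In step 3 we shall find that $Y$ obeys, to leading order,
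\begin{gather}
\omega\partial_\theta n_\pm=\partial_{\varphi_\pm}\cH,\qquad
\omega\partial_\theta\varphi_\pm=-\partial_{n_\pm}\cH,\qquad
\int_0^{2\pi}(n_++n_-)\,d\theta=0,\label{dimer}\\
\cH=2\sqrt{\rho_+\rho_-}\cos\vartheta-\sum_\pm(n_\pm^2/2+\lambda n_\pm),\qquad
\vartheta=\varphi_+-\varphi_- .\nonumber
\end{gather}
This is the dimer of \cite{jensen,smerzi} in rescaled form. The sum $n_++n_-$ is
constant, hence zero. With $\xi=n_+-n_-$, $Q=\sqrt{1-\delta^2\xi^2}$ and
$\tau=\theta/\omega$, we get
\begin{equation}\label{planar}
\xi_\tau=-2Q\sin\vartheta,\qquad
\vartheta_\tau=\xi\,(1+2\delta^2\cos\vartheta/Q).
\end{equation}
The quantity $h_0=\xi^2/2-2Q\cos\vartheta$ is conserved, and
$\xi_{\tau\tau}=(h_0-4\delta^2)\xi-\xi^3/2$. The orbit through $\xi=A/\delta$,
$\vartheta=0$ is therefore the known $\pi$-phase oscillation \cite{smerzi}
\begin{equation}\label{orbit}
\xi=(A/\delta)\,\cn(\Gamma\tau/\Omega_0|m).
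\end{equation}
The inequalities $A<1$ and $m<1$ together amount to $A<A_*$. On this orbit
$\sin\vartheta$ vanishes only at the turning points, where $\cos\vartheta=1$. Thus
$\vartheta$ is periodic. We take $\omega=2\pi/(\Omega_0T)$ and choose $\lambda$ so
that $\varphi_++\varphi_-$ is periodic too. This gives a solution of
\eqref{dimer} with the required symmetry.

The ratio $A_*/\delta$ is continuous down to $\delta=0$, where it equals $\sqrt8$.
These solutions thus belong to a compact family, labelled by $\delta\in[0,C]$ and
$A/A_*\in[\eta,1-\eta]$, on which $\rho_\pm\ge\eta/2$. As $A/A_*$ grows, $m$
increases with positive derivative and $\Gamma/\Omega_0$ does not increase. Hence
$A/A_*\mapsto\omega$ is a diffeomorphism onto an interval $J$, with uniform bounds
in both directions. From now on the parameter is $\omega\in J$.

\medskip\noindent{\bf Lemma 1.} {\it In the symmetric class, the linearization of
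\eqref{dimer} in $(Y,\lambda)$ maps $H^s\times{\mathbb R}$ onto
$H^{s-1}\times{\mathbb R}$ with uniformly bounded inverse, for each integer
$s\ge0$.}

\smallskip\noindent{\it Proof.} Keep only the derivatives, the terms in $\lambda$
and the integral constraint. The resulting operator is bijective, as is seen on
Fourier series, and the remaining terms are compact. So the index is zero.

In the kernel, the variation of $n_++n_-$ is constant with zero mean. The
variation of $(\xi,\vartheta)$ then solves the linearization of \eqref{planar},
and its second component vanishes at $\tau=0$. It is thus a multiple of the
derivative of the orbit with respect to $\xi(0)$. That derivative is not periodic,
because the period varies at a nonzero rate, so the multiple is zero. The equation
for $\varphi_++\varphi_-$ and its oddness now force the remaining variations to
vanish. Uniformity follows from compactness of the family. $\square$

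\medskip\noindent{\it 3. An approximate solution of arbitrary order.}
Let $(Y,\lambda)$ range over a bounded set on which $\rho_\pm$ stay away from 0 and
1. The detunings are
\begin{equation*}
\alpha^0_\pm=\tilde\nu(P\rho_\pm)-\mu=-\Omega_0\,[n_\pm+\lambda+o(1)].
\end{equation*}
The real-linear symmetric operator $\cA_u=H-\mu-\cN'(u)$ satisfies
\begin{equation}\label{coercive}
\langle h,\cA_vh\rangle\ge c\|h\|_X^2
-C\sum_\pm\bigl(\langle h,v_\pm\rangle^2+\langle h,it_\pm\rangle^2\bigr).
\end{equation}
Otherwise there would be a sequence with $k\to\infty$ and $\|h\|_X=1$, along which
the four products tend to zero and $\limsup\langle h,\cA_vh\rangle\le0$. A
subsequence converges weakly in $H^1_0$ and uniformly. The limit vanishes in the
barrier, and it is nonzero because $\langle h,\cA_vh\rangle=1+O(\|h\|^2)$. Write it
in each well as $e^{i\varphi_\pm}(h_1+ih_2)$. Then $h_1$ is orthogonal to $\Phi_p$,
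and $h_2$ is orthogonal to a function that has nonzero product with $\Phi_p$. By
step 1 the sum of $\langle h_1,L_+h_1\rangle+\langle h_2,L_-h_2\rangle$ over the
wells is positive. This contradicts lower semicontinuity.

The error of the ansatz is
\begin{align}
R&\equiv(H-\mu)v-\cN(v)-\sum_\pm\alpha^0_\pm v_\pm\nonumber\\
&=-V_0{\bf 1}_{x<-l}\,v_+-V_0{\bf 1}_{x>l}\,v_-
-[\cN(v)-\cN(v_+)-\cN(v_-)].\label{R}
\end{align}
By step 1 it is $O(k^2\eps)$ in $L^2$, together with its derivatives in $\rho_\pm$
and $\varphi_\pm$, and the last bracket is $O(\eps/k)$. For a small $f\in L^2$ we
solve the static problem
\begin{gather}
(H-\mu)(v+w)-\cN(v+w)=f+\sum_\pm(\alpha_\pm v_\pm+\beta_\pm it_\pm),
\label{static}\\
\langle w,v_\pm\rangle=\langle w,it_\pm\rangle=0,\nonumber
\end{gather}
for $w\in X$ and real $\alpha_\pm,\beta_\pm$. It has the form
\begin{equation*}
\cA_vw-\sum_\pm[(\alpha_\pm-\alpha^0_\pm)v_\pm+\beta_\pm it_\pm]
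=f-R+O(\|w\|_X^2).
\end{equation*}
By \eqref{coercive} and the Lax-Milgram theorem, the left side is uniformly
invertible under the constraints. So there is a unique small solution, which is
smooth with uniformly bounded derivatives. The unknowns $w$,
$\alpha_\pm-\alpha_\pm^0$ and $\beta_\pm$ are $O(k^2\eps+\|f\|)$, and so are their
derivatives in $\rho_\pm$, $\varphi_\pm$ and $\mu$.

To compute $\beta_\pm$ and $\alpha_\pm$, pair this equation with $iv_\pm$ and
$t_\pm$, using $\langle v_\pm,t_\pm\rangle=1/2$. Differentiation of \eqref{R} shows
that, up to $O(k^2\eps)$,
\begin{equation*}
\cA_viv_\pm=\alpha^0_\pm iv_\pm,\qquad
\cA_vt_\pm=\alpha_\pm^0t_\pm+P\tilde\nu'(P\rho_\pm)v_\pm .
\end{equation*}
Since $w\perp v_\pm$ and $\alpha_\pm^0=O(\sqrt\eps)$, the terms containing $w$
contribute $o(\eps)+O(\|f\|)$. From \eqref{overlap} and $P\delta=o(1)$,
\begin{align*}
\langle R,iv_\pm\rangle&=\mp r\sqrt{\rho_+\rho_-}\,\sin\vartheta+o(\eps),\\
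\langle R,t_\pm\rangle&=\tfrac12r\sqrt{\rho_\mp/\rho_\pm}\,\cos\vartheta
+o(\eps)+O(\eps P).
\end{align*}
As $r=\delta\Omega_0$ and $\eps P=o(\Omega_0)$, we conclude that
\begin{equation}\label{ab}
\alpha_\pm=\Omega_0[\partial_{n_\pm}\cH+o(1)]+O(\|f\|),\qquad
\beta_\pm=r[\partial_{\varphi_\pm}\cH+o(1)]+O(\|f\|).
\end{equation}
These relations may be differentiated in $(Y,\lambda)$, because all such
derivatives of $\alpha^0_\pm$ are $O(\Omega_0)$.

Now let $Y$ depend on $\theta$, and fix a large integer $s$. Let $\Pi_N$ be the
projection on the harmonics $|j|\le N$, and let $\Pi_*=\Pi_{\eps^{-1/4}}$. The
operator $\Omega\Pi_*\partial_\theta$ has norm $O(\eps^{1/4})$. The equation
\begin{equation*}
f=i\Omega\Pi_*\partial_\theta\,w(Y,\lambda,f)
\end{equation*}
is therefore solved by contraction in $H^s_\theta L^2_x$. Its solution is
$O(k^2\eps^{5/4})=O(\eps^{6/5})$, together with its derivatives in
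$(Y,\lambda,\omega)$. Since
\begin{equation}\label{dv}
i\Omega\partial_\theta v=\sum_\pm\bigl(-\Omega\,\partial_\theta\varphi_\pm\,v_\pm
+\Omega\,\partial_\theta\rho_\pm\,it_\pm\bigr),
\end{equation}
we finally impose
\begin{equation}\label{slow}
\beta_\pm=\Omega\partial_\theta\rho_\pm,\qquad
\alpha_\pm=-\Omega\partial_\theta\varphi_\pm,\qquad \lla v+w,v+w\rra=1 .
\end{equation}
Divide these equations by $r$, $\Omega_0$ and $\delta$, respectively. By \eqref{ab}
and $\|v+w\|^2=1+\delta(n_++n_-)+O(\eps)$, they become an $o(1)$ perturbation of
\eqref{dimer} in the $C^2$ sense. All the constructions respect \eqref{sym}.

Lemma 1 and the implicit function theorem now give a solution $(Y,\lambda)$ that is
$o(1)$-close in $H^s$ to the dimer orbit. Its first two derivatives in $\omega$ are
bounded, and those of $w$ are $O(k^2\eps)$ in $H^s_\theta X$. For
$U^{\rm ap}=(v+w,\mu)$, Eqs.~\eqref{static}, \eqref{dv} and \eqref{slow} yield
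\begin{equation}\label{residual}
F(U^{\rm ap})=\bigl(-i\Omega(1-\Pi_*)\partial_\theta w,\,0\bigr)
=O(\eps^{(s-1)/4})\quad\hbox{in }L^2 .
\end{equation}

\medskip\noindent{\it 4. Transversality of the resonances.}
For $u=\sum_ju_j(x)e^{-ij\theta}$ put $|U|=\sum_j\|u_j\|_X+|\mu|$. The norms
$\|\cdot\|$ and $\|\cdot\|_X$ of a function of $(\theta,x)$ are understood as root
mean squares in $\theta$. On functions of class \eqref{sym} with harmonics
$|j|\le N$, the truncated linearization of $F$ is
\begin{equation*}
\cL_N(U)(h,\zeta)=\bigl(\Pi_N(\cA_u-i\Omega\partial_\theta)h-\zeta u,\
-\lla u,h\rra\bigr).
\end{equation*}
When $u=\Pi_Nu$, it is self-adjoint and bounded below, with compact resolvent.

\medskip\noindent{\bf Lemma 2.} {\it Let $N\ge\eps^{-2}$. Let $U(\omega)$,
$\omega\in J$, be a $C^1$ family of class \eqref{sym} with $u=\Pi_Nu$ and
$|U-U^{\rm ap}|+|\partial_\omega(U-U^{\rm ap})|\le\eps^2$. Then the set of $\omega$
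for which $\cL_N(U)$ has an eigenvalue in $(-N^{-2},N^{-2})$ has measure at most
$CN^{-1/2}$.}

\smallskip\noindent{\it Proof.} Let $(h,\zeta)$ be a normalized eigenvector with
eigenvalue $|\sigma|\le\eps^2$. Then
\begin{equation}\label{eigen}
(\cA_u-i\Omega\partial_\theta)h=\sigma h+\zeta u+R_N,\qquad
\lla u,h\rra=-\sigma\zeta ,
\end{equation}
where $R_N=-(1-\Pi_N)\cN'(u)h$. This remainder is $O(\|h\|)$ in $L^2$ and
$O(\eps^2\|h\|)$ in $H^{-1}_\theta L^2_x$.

We first show that $h$ has almost no component along the two slow modes. Let
$\hat u=v+w(Y,\lambda,0)$ be the solution of \eqref{static} with $f=0$, evaluated
along the curve $Y(\theta)$ of step 3. Then $u-\hat u=O(\eps^{6/5})$, and the first
two equations in \eqref{slow} hold for its multipliers up to $O(\eps^{6/5})$. Let
$y$ be one of $\rho_\pm,\varphi_\pm$, and put $e=\partial_y\hat u$. Differentiate
\eqref{static} in $y$. The resulting terms
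$\alpha_\pm\partial_yv_\pm+\beta_\pm i\partial_yt_\pm$ cancel against
$i\Omega\partial_\theta\partial_yv$ up to $O(\eps^{6/5})$, and
$\Omega\partial_\theta\partial_yw=O(k^2\eps^{3/2})$. Hence
\begin{equation}\label{e}
(\cA_u-i\Omega\partial_\theta)e=\sum_\pm\bigl(\partial_y\alpha_\pm\,v_\pm
+\partial_y\beta_\pm\,it_\pm\bigr)+O(\eps^{6/5}).
\end{equation}
Pairing \eqref{eigen} with $e$ at fixed $\theta$ gives
\begin{equation}\label{pair}
\Omega\partial_\theta\langle ih,e\rangle
=\langle h,(\cA_u-i\Omega\partial_\theta)e\rangle-\zeta\langle u,e\rangle
-\langle\sigma h+R_N,e\rangle .
\end{equation}
Define $\hat n_\pm=2\langle h,v_\pm\rangle/\delta$ and
$\hat\varphi_\pm=2\langle h,it_\pm\rangle$. Up to $O(k^2\eps)$, we have:
\begin{itemize}
\item for $y=\varphi_\pm$, $e=iv_\pm$ and $\langle u,e\rangle=0$;
\item for $y=\rho_\pm$, $e=t_\pm$ and $\langle u,e\rangle=1/2$.
\end{itemize}
Accordingly $\langle ih,e\rangle$ has leading part $\delta\hat n_\pm/2$ in the first
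case and $-\hat\varphi_\pm/2$ in the second. Insert \eqref{e} and \eqref{ab} in
\eqref{pair}, and divide by $r/2$ and $\Omega_0/2$, respectively. Divide the second
equation of \eqref{eigen} by $\delta/2$.

The result is the linearization of \eqref{dimer} for
$(\hat n_\pm,\hat\varphi_\pm,\zeta/\Omega_0)$, with coefficients changed by $o(1)$
and with a source. The source consists of terms $O(\eps^{6/5}/r)\|h\|$ and
$O(k^2\eps/\delta)\|h\|$ in $H^{-1}\times{\mathbb R}$. Lemma 1 with $s=0$ therefore
gives
\begin{equation}\label{small}
\|\hat n_\pm\|+\|\hat\varphi_\pm\|+|\zeta|/\Omega_0\le C\eps^{1/5}\|h\| .
\end{equation}
In particular $\|h\|\ge1/2$. Pair \eqref{eigen} with $h$, which is orthogonal to
$R_N$, and use \eqref{coercive} and \eqref{small}:
\begin{equation}\label{krein}
\lla h,i\Omega\partial_\theta h\rra=\lla h,\cA_uh\rra+o(1)\|h\|^2\ge c\|h\|_X^2 .
\end{equation}

We next differentiate the quadratic form of $\cL_N$ in $\omega$, with $(h,\zeta)$
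fixed, and call the result $\dot\sigma$. The derivative $\partial_\omega u$ is not
small, but its contribution is essentially a phase rotation in each well. Indeed,
let $g(\theta,x)$ equal $\partial_\omega\varphi_\pm$ for $\pm x\ge l$ and be linear
in $x$ in the barrier. Since $P\delta=o(1)$ and $v_\pm=O(1/k)$ outside its own well,
$P(\partial_\omega u-igu)=o(1)$ uniformly. The form $\lla h,\cN'(u)h\rra$ is
unchanged when $u$ and $h$ are multiplied by the same local phase. Its derivative
with respect to $u$ in the direction $igu$ is thus $-2\lla\cN'(u)h,igh\rra$. As
$\partial_\omega\mu$ and $\zeta$ are $o(1)$,
\begin{equation}\label{dot}
\dot\sigma=-\omega^{-1}\lla h,i\Omega\partial_\theta h\rra
+2\lla\cN'(u)h,igh\rra+o(1)\|h\|^2 .
\end{equation}

In the middle term substitute
$\cN'(u)h=(H-\mu-\sigma-i\Omega\partial_\theta)h-\zeta u-R_N$. Real multiplication
operators contribute nothing, and the term in $\zeta$ is $o(1)\|h\|^2$. Three terms
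remain.
\begin{itemize}
\item The term $\lla Hh,igh\rra$ involves only $\partial_xg$, which is supported in
the barrier. It is at most
$C\|\partial_xh\|\,\|{\bf 1}_{|x|<l}h\|\le C\|h\|_X^2/k$.
\item The term $\lla i\Omega\partial_\theta h,igh\rra$ is $O(\Omega)\|h\|^2$, after an
integration by parts in $\theta$.
\item For the last term, pair each harmonic of \eqref{eigen} with $h_j$. This gives
$\Omega\sum_j|j|\,\|h_j\|^2\le C\|h\|_X^2$. Multiplication by $g$ is bounded on
$H^{1/2}_\theta L^2_x$, so $\|(1-\Pi_N)gh\|\le C(N\Omega)^{-1/2}\|h\|_X$. Hence
$\lla R_N,igh\rra=O(\sqrt\eps)\|h\|_X^2$.
\end{itemize}
The middle term of \eqref{dot} is therefore $o(1)\|h\|_X^2$, and \eqref{krein} gives
$\dot\sigma\le-c$.

The ordered eigenvalues $\sigma_i(\omega)$ are Lipschitz. Where one of them is
differentiable, its derivative equals $\dot\sigma$ for some normalized eigenvector.
Each $\sigma_i$ thus crosses $[-\eps^2,\eps^2]$ only downwards, with speed at least
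$c$. It lies in $(-N^{-2},N^{-2})$ on a set of measure at most $CN^{-2}$.

Finally, $H\ge-\partial_x^2$ has at most $C\sqrt\Lambda$ eigenvalues below $\Lambda$,
and $\cL_N$ differs from $H\oplus0$ by an operator of norm at most $CN$. So
$\sigma_i>1$ on all of $J$ when $i>CN^{3/2}$. Summing over the remaining $i$ proves
the lemma. $\square$

\medskip\noindent{\it 5. The exact oscillations.}
Let $N_0=\lceil\eps^{-4S-10}\rceil$, $N_n=2^nN_0$, $G_0=J$ and
$U_0=\Pi_{N_0}U^{\rm ap}$. By \eqref{residual} and the $H^s$ bounds, we can fix
$s\ge60$, depending only on $S$, so that $\|F(U_0)\|\le N_0^{-54}$.

We construct closed sets $G_n\subset G_{n-1}$ and $C^2$ families $U_n(\omega)$ of class
\eqref{sym}, defined on all of $J$, with harmonics $|j|\le N_n$ and with
\begin{gather}
|U_n-U_{n-1}|\le N_n^{-50},\quad|\partial_\omega(U_n-U_{n-1})|\le N_n^{-2},\quad
|\partial_\omega^2U_n|\le N_n^{12},\label{inda}\\
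\|F(U_n)\|\le N_n^{-54}\quad\hbox{when }{\rm dist}(\omega,G_n)\le N_n^{-4}.
\label{indb}
\end{gather}
The constants below do not depend on $n$. The first two bounds in \eqref{inda} ensure
that every $U_n$ satisfies the hypotheses of Lemma 2.

Suppose that $U_n$ is known, and put $N=N_{n+1}$ and $W=N^{1/5}$. Let $G_{n+1}$
consist of the $\omega\in G_n$ for which
\begin{equation}\label{good}
\|\cL_N(U_n)^{-1}\|\le N^2,\qquad{\rm dist}(N\Omega,{\rm spec}\,H)\ge4W .
\end{equation}
By Lemma 2 the first condition removes a measure at most $CN^{-1/2}$. The second
involves at most $C\sqrt{N\Omega_0}$ eigenvalues, each of which removes a length
$8W/(N\Omega_0)$. Since $N\Omega_0\ge cN^{9/10}$, the total loss at this step is at
most $CN^{-1/4}$.

Consider the $3N^{-4}$ neighborhood of $G_{n+1}$ in $J$. There \eqref{indb} applies,
and $\|\cL_N(U_n)^{-1}\|\le2N^2$ because $\|\partial_\omega\cL_N\|\le CN$. Passing from
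$L^2$ to $X$ by means of the equation costs a factor $CN^{1/2}$, and summing over the
harmonics costs another. The inverse is thus bounded by $CN^3$ from $L^2$ to the norm
$|\cdot|$. By contraction, $\Pi_NF=0$ has a solution $\hat U=U_n+Z$ with harmonics
$|j|\le N$ and
\begin{equation*}
|Z|\le CN^3N_n^{-54}\le N^{-50}.
\end{equation*}

Differentiating $\Pi_NF(\hat U)=0$ gives $|\partial_\omega\hat U|\le CN^4$ and
$|\partial_\omega^2\hat U|\le CN^{11}$. Hence $|\partial_\omega^2Z|\le N^{12}$, and
Taylor's formula with step $N^{-31}$ gives $|\partial_\omega Z|\le3N^{-19}$. Choose a
cutoff $0\le\chi(\omega)\le1$ that equals 1 within $N^{-4}$ of $G_{n+1}$, vanishes
beyond $2N^{-4}$, and obeys $|\partial_\omega^i\chi|\le CN^{4i}$ for $i\le2$. Then
$U_{n+1}=U_n+\chi Z$ satisfies \eqref{inda}.

It remains to prove \eqref{indb}, and here the second condition in \eqref{good} is used.
Within $N^{-4}$ of $G_{n+1}$ we have $U_{n+1}=\hat U=(u,\mu)$, so the only residual is
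$-(1-\Pi_N)\cN(u)$. The smoothness of $U^{\rm ap}$ and \eqref{inda} imply
\begin{equation}\label{tail}
\sum_{|j|>M}\|u_j\|_X\le CM^{-50}\qquad\hbox{for all }M\ge1 .
\end{equation}
Let $\mathfrak a(d)$ and $\mathfrak b(d)$ be the sums, over $|j|>N-d$, of the $X$ norms
of the harmonics of $u$ and of $\cN(u)$, respectively. Take $M=N^{1/10}$ and $d\le W$.

In a cubic term that contributes to $\mathfrak b(d)$, the largest of the three harmonics
exceeds $N/6$ in modulus. If the other two are at most $M$, the largest exceeds
$N-d-2M$. Otherwise \eqref{tail} applies to two factors. Therefore
\begin{equation*}
\mathfrak b(d)\le C\,\mathfrak a(d+2M)+CN^{-55}.
\end{equation*}
For $N-W<|j|\le N$, the number $\mu+j\Omega$ lies at distance at least $W$ from
${\rm spec}\,H$. This follows from \eqref{good} for $j>0$ and from $N\Omega\gg W$ for
$j<0$. The equation $(H-\mu-j\Omega)u_j=\cN(u)_j$ then gives
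$\mathfrak a(d)\le\mathfrak b(d)/W$ for $d\le W$. As $600M\le W$, we may apply the two
inequalities 300 times in succession:
\begin{equation*}
\mathfrak b(0)\le C(C/W)^{300}+CN^{-55}\le CN^{-55}.
\end{equation*}
This proves \eqref{indb} and closes the induction.

For $\omega\in\bigcap_nG_n$, the sequence $U_n$ converges to a solution of \eqref{F} in
the sense of distributions. By \eqref{tail} the limit $u$ is $C^1$ in $\theta$ with
values in $X$, so $\psi$ is a strong solution of \eqref{gp}. Conservation of power turns
$\lla u,u\rra=1$ into $\|\psi(z)\|^2=P$. The excluded frequencies have measure at most
$CN_0^{-1/4}=o(\eps^S)$, and so do the corresponding values of $A/A_*$.

Since $\Omega=2\pi/T$, the first relation in \eqref{main} is \eqref{sym}. Moreover,
uniformly in $z$,
\begin{equation*}
\Delta=\rho_+-\rho_-+O(k^2\eps)=\delta\,[\xi+o(1)],
\end{equation*}
with $\xi$ given by \eqref{orbit} at $\tau=\Omega_0z$. Because $A\ge c\delta$, the second
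relation follows. Part (i) is proved.

\medskip\noindent{\it 6. The self-trapped beams.}
Suppose that a field of power $P$ has $\Delta=0$. The even extensions of its two halves
then both have power $P$, and their mean energy is $E$. Hence $E\ge E_{\rm ev}$.

A solution with $E<E_{\rm ev}$ therefore never reaches $\Delta=0$. Nor can
$\Delta(z_n)\to0$ along a sequence. The orbit is bounded in $H^1_0$, and a weak limit
would have power $P$, zero imbalance and energy below $E_{\rm ev}$. The condition
$E<E_{\rm ev}$ is open, so we need only show that it can be met.

Let $\sqrt P\,u$ be a positive even minimizer, so that $(H-\mu-Pu^2)u=0$. By compactness
and the uniqueness in step 1, $\sqrt2\,u-\Phi_{P/2}\to0$ in $C^1[l,L]$, and $\mu$ is
bounded. In the barrier, $u=u(0)\cosh(kx)\,[1+O(1/k)]$ and
$u'(l)=ku(0)\sinh(kl)\,[1+O(1/k)]$. Consequently $ku(0)^2=r\,[1+o(1)]$.

Let $\chi={\rm sgn}\,x$ in the wells and $\chi=\int_0^xu^{-2}/\int_0^lu^{-2}$ in the
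barrier. The odd function $\chi u$ is tangent to the sphere at $u$. The second variation
of the energy in this direction is a positive multiple of
\begin{align*}
\langle\chi u,(H-\mu-3Pu^2)\chi u\rangle
&=\int\chi'^2u^2dx-2P\int\chi^2u^4dx\\
&=2r\,[1+o(1)]-P\int\Phi_{P/2}^4dx\,[1+o(1)].
\end{align*}
The ratio $P\int\Phi_{P/2}^4dx/(2r)$ is asymptotic to $P/P_c$ when $P\to0$. It diverges
with $k$ when $P$ stays away from zero. For $P\ge(1+\eta)P_c$ and large $k$ the second
variation is thus negative, and there are fields with $E<E_{\rm ev}$. This completes the
proof of the theorem.

\medskip
In conclusion, the coexistence reported in \cite{klr} is a property of the full
Gross-Pitaevskii equation, valid over an infinite distance and far beyond the weakly
nonlinear window. The theorem concerns the continuum model with a high barrier, and we
have not estimated the required $V_0$ for the parameters simulated in \cite{klr}. It does
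not assert the stability of the oscillating solutions. That question, the fate of the
excluded amplitudes, and the switching produced by varying the barrier are not settled
here.

\begin{thebibliography}{99}

\bibitem{joseph} B.D. Josephson, Phys. Lett. {\bf 1}, 251 (1962).
\bibitem{jensen} S.M. Jensen, IEEE J. Quantum Electron. {\bf 18}, 1580 (1982).
\bibitem{smerzi} A. Smerzi, S. Fantoni, S. Giovanazzi, S.R. Shenoy, Phys. Rev. Lett.
{\bf 79}, 4950 (1997); S. Raghavan, A. Smerzi, S. Fantoni, S.R. Shenoy, Phys. Rev. A
{\bf 59}, 620 (1999).
\bibitem{ober} M. Albiez et al., Phys. Rev. Lett. {\bf 95}, 010402 (2005).
\bibitem{klr} R. Khomeriki, J. Leon, S. Ruffo, Phys. Rev. Lett. {\bf 97}, 143902 (2006);
see also R. Khomeriki, J. Leon, S. Ruffo, S. Wimberger, Theor. Math. Phys. {\bf 152},
1122 (2007).
\bibitem{afgst} W.H. Aschbacher, J. Fr\"ohlich, G.M. Graf, K. Schnee, M. Troyer,
J. Math. Phys. {\bf 43}, 3879 (2002).
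\bibitem{kirr} E. Kirr, P.G. Kevrekidis, E. Shlizerman, M.I. Weinstein, SIAM J. Math.
Anal. {\bf 40}, 566 (2008); E. Kirr, P.G. Kevrekidis, D.E. Pelinovsky, Commun. Math.
Phys. {\bf 308}, 795 (2011).
\bibitem{gms} V. Grecchi, A. Martinez, A. Sacchetti, Commun. Math. Phys. {\bf 227}, 191
(2002); A. Sacchetti, arXiv:math-ph/0212024.
\bibitem{bs} D. Bambusi, A. Sacchetti, Commun. Math. Phys. {\bf 275}, 1 (2007).
\bibitem{mw} J.L. Marzuola, M.I. Weinstein, Discrete Contin. Dyn. Syst. {\bf 28}, 1505
(2010).
\bibitem{pp} D.E. Pelinovsky, T.V. Phan, J. Differential Equations {\bf 253}, 2796 (2012).
\bibitem{gmw} R.H. Goodman, J.L. Marzuola, M.I. Weinstein, Discrete Contin. Dyn. Syst.
{\bf 35}, 225 (2015).
\bibitem{curran} M. Curran, R. Marangell, J.L. Marzuola, Y. Muda, H. Susanto,
arXiv:2612.01005 (2026).
\bibitem{hp} E. Haus, M. Procesi, Commun. Math. Phys. {\bf 354}, 1101 (2017).
\bibitem{weinstein} M.I. Weinstein, SIAM J. Math. Anal. {\bf 16}, 472 (1985).
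\bibitem{cw} W. Craig, C.E. Wayne, Commun. Pure Appl. Math. {\bf 46}, 1409 (1993);
J. Bourgain, Int. Math. Res. Not. {\bf 1994}, 475 (1994).
\bibitem{bb} M. Berti, P. Bolle, J. Eur. Math. Soc. {\bf 15}, 229 (2013).
\bibitem{book} P.F. Byrd, M.D. Friedman, {\it Handbook of elliptic integrals for
engineers and physicists}, Springer (Berlin 1954).
\bibitem{zsl} I. Zapata, F. Sols, A.J. Leggett, Phys. Rev. A {\bf 57}, R28 (1998);
D.M. Jezek, P. Capuzzi, H.M. Cataldo, Phys. Rev. A {\bf 87}, 053625 (2013).

\end{thebibliography}
\end{document}
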